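\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Qst}{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Span}}

\begin{document}

\title{Elementary enumeration of real singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification}: Primary 14N10. Secondary 14P05, 14J17.}
\keywords{Real singular hypersurface, real pencil, multi-nodal hypersurface.}

\begin{abstract}
We give a short proof of Sinichkin's lower bounds for the number of real $\delta$-nodal hypersurfaces of degree $d$ in $\PP^n$ through a suitable configuration of real points.
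We write down a pencil whose singular members are all real and pull it back by a polynomial map. The main tool is the implicit function theorem.
The construction yields $\frac{1}{\delta!}((n+1)d^n)^\delta(1-o(1))$ hypersurfaces with $\delta$ real nodes, which is the leading term of the complex count.
For $\delta=1$ it yields the entire complex count $(n+1)(d-1)^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersurfaces of degree $d$ in $\PP^n$ are parametrized by $\PP^N$, where $N=\binom{n+d}{n}-1$.
The discriminant has degree $(n+1)(d-1)^n$ \cite[Chapter 9, Example 2.10(a)]{GKZ}, so this is the number of complex singular hypersurfaces through $N-1$ generic points.
For fixed $\delta$ and $d\to\infty$, the number of complex hypersurfaces with $\delta$ nodes through $N-\delta$ generic points is asymptotic to
\begin{equation}\label{eq:complex}
\frac{1}{\delta!}\left((n+1)d^n\right)^\delta ,
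\end{equation}
see the introductions of \cite{MMSS,Sin}.
If the points are real, the number of real solutions depends on their position. This leads to the following question, posed in \cite{MMSS} for $n=3$ and in \cite{Sin} in general.

\begin{Qst}
For a generic configuration of $N-\delta$ real points, how many of the $\delta$-nodal hypersurfaces through it can be real and have only real nodes?
\end{Qst}

Sinichkin \cite[Theorems 1.1 and 1.2]{Sin} proved, for all $n\ge2$, the lower bounds
\begin{equation}\label{eq:sin}
\alpha_nd^n+O(d^{n-1})\quad(\delta=1),
\qquad
\frac{1}{\delta!}(\gamma_nd^n)^\delta+O(d^{n\delta-1})\quad(\delta\ge1),
\end{equation}
with recursively defined constants $\alpha_n<5$ and $\gamma_n<3$.
We prove the two stronger statements below.
Call a hypersurface \emph{real $\delta$-nodal} if it is real and its singular locus in $\CP^n$ consists of exactly $\delta$ points, all of which are real nodes.
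Open sets are taken in the Euclidean topology, so a non-empty open set of configurations contains generic ones.

\begin{thm}\label{thm:uni}
Let $n\ge2$ and $d\ge3$. There is a non-empty open set of configurations of $N-1$ real points in $\PP^n$, each of which defines a pencil of degree $d$ with $(n+1)(d-1)^n$ real $1$-nodal members.
\end{thm}

\begin{thm}\label{thm:multi}
Fix $n\ge2$ and $\delta\ge1$. For every large $d$ there is a non-empty open set of configurations of $N-\delta$ real points in $\PP^n$, each of which lies on at least
\[
\frac{1}{\delta!}\left((n+1)d^n\right)^\delta\left(1-O(d^{-1/3})\right)
\]
real $\delta$-nodal hypersurfaces of degree $d$.
\end{thm}

Since $\alpha_n,\gamma_n\le n$, both bounds \eqref{eq:sin} follow, together with their error terms (Corollary \ref{cor:sin}).
Comparison with the complex counts, which are not used in the proofs, shows that the Question is answered exactly for $\delta=1$ and asymptotically for every $\delta$.

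The bounds \eqref{eq:sin} were preceded by bounds for surfaces with the constant $\frac32$, due to Markwig, Markwig and Shustin \cite{MMS} for $\delta=1$ and to Markwig, Markwig, Shaw and Shustin \cite{MMSS} for all $\delta$.
These results, like \eqref{eq:sin}, are proved by listing singular tropical hypersurfaces, lifting them by patchworking, and deciding which lifts are real.

The work closest to ours in method is \cite[Section 2]{MMSS}, which contains two elementary constructions for $\delta=1$.
The first, suggested by Kharlamov, is a pencil of plane curves with $3(d-1)^2$ real singular members. Thus the case $n=2$ of Theorem \ref{thm:uni} is known; a tropical proof by Bertrand is also presented in \cite{MMSS}.
The second uses sums of real-rooted polynomials in separate variables to produce two distant clusters of $(d-1)^n$ real singular points.
Our pencil develops this second idea.
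Sums in separate variables are also familiar from Chmutov's nodal hypersurfaces (see \cite{BLS} for a real version), and multiplying singular points by pulling back under a branched covering is a classical device, used for instance by B.~Segre.
The idea of placing $\delta$ nodes far apart, so that they can be chosen independently, appears in tropical form in \cite{MMSS,Sin}.

Our argument has two steps. We first show that, for suitable polynomials $T,g$ in one variable and small $\eps$, the degree $k$ pencil
\[
\sum_{i=1}^n\big((t-t_i)\,T(y_i)+g(\eps y_i)\big)=0
\]
has $n+1$ clusters of $(k-1)^n$ real singular points. One cluster stays bounded as $\eps\to0$, and one escapes along each coordinate axis.
We then substitute $y_i=A(x_i)/\eta$, where $A$ has $m$ real roots. For small $\eta$ this places a tiny copy of the pencil at each of the $m^n$ points of a grid.
We replace the parameter $t$ by a rational function of low degree. Such a function is almost constant on each copy, and by interpolation it can take prescribed singular values on $\delta$ different copies.

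The paper is arranged as follows. Section \ref{sec:facts} proves three standard lemmas. The pencil is constructed in Section \ref{sec:initial} and pulled back in Section \ref{sec:construction}. In Section \ref{sec:count} we deduce Theorems \ref{thm:uni} and \ref{thm:multi} and the bounds \eqref{eq:sin}.

\section{Notation and basic facts}\label{sec:facts}

Throughout, $n\ge2$. We work in an affine chart $\R^n$ and denote by $\Pi_d$ the space of real polynomials of degree at most $d$ on it, so that $\dim\Pi_d=N+1$.
A non-zero element of $\Pi_d$ defines a projective hypersurface of degree $d$ by homogenization.
For $Z\subseteq\R^n$ put
\[
I_d(Z):=\{F\in\Pi_d \mid F|_Z=0\}.
\]
Subscripts denote coordinates of a point, and superscripts in brackets enumerate points.

\subsection{Persistence of nodes}

A smooth function has a \emph{node} at a point if its value and gradient vanish there and its Hessian is invertible. This does not depend on the choice of local coordinates.

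\begin{lemma}\label{lem:ift}
For $i=1,\dots,\delta$, let $f_i(y,c,\tau)$ be a smooth function near $(y^{(i)},c^*,0)\in\R^n\times\R^\delta\times\R^q$.
Suppose that $f_i(\cdot,c^*,0)$ has a node at $y^{(i)}$ for every $i$, and that the matrix $\big(\frac{\partial f_i}{\partial c_l}(y^{(i)},c^*,0)\big)_{i,l}$ is invertible.
Then for all small $\tau$ there are $c(\tau)$ and $y^{(i)}(\tau)$, tending to $c^*$ and $y^{(i)}$ as $\tau\to0$, such that $f_i(\cdot,c(\tau),\tau)$ has a node at $y^{(i)}(\tau)$ for every $i$. The corresponding matrix remains invertible.
\end{lemma}

\begin{proof}
Consider the equations $\nabla_yf_i=0$ and $f_i=0$, where the unknowns are the $\delta$ points and $c$.
The gradients vanish at the given solution, so the Jacobian there is block triangular. Its diagonal blocks are the $\delta$ Hessians and the given matrix.
Hence the implicit function theorem applies, and the blocks stay invertible by continuity.
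\end{proof}

\begin{Def}\label{def:nodal}
A set $\{x^{(1)},\dots,x^{(\delta)}\}\subseteq\R^n$ is a \emph{nodal set} of a subspace $L\subseteq\Pi_d$ if $L=\Sp(H_0,\dots,H_\delta)$, where $H_0$ has a node at every $x^{(i)}$ and the matrix $(H_l(x^{(i)}))_{1\le i,l\le\delta}$ is invertible.
\end{Def}

In this situation the points $x^{(i)}$ are distinct and $H_0,\dots,H_\delta$ are linearly independent, so $\dim L=\delta+1$.
Moreover, \emph{nodal sets persist}: every subspace close to $L$ in the Grassmannian has a nodal set close to the given one, with polynomial close to $H_0$.
Indeed, extend the $H_l$ to a basis $H_{l,\tau}$ depending smoothly on local coordinates $\tau$ of the Grassmannian, and apply Lemma \ref{lem:ift} with $f_i=H_{0,\tau}+\sum_{l\ge1}c_lH_{l,\tau}$ and $c^*=0$.

\begin{lemma}\label{lem:generic}
Let $d\ge2\delta+1$, and suppose that $I_d(Z)$ has at least $M>0$ nodal sets of size $\delta$ for some $Z\subseteq\R^n$.
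Then there is a non-empty open set of configurations of $N-\delta$ points in $\R^n$, each of which imposes independent conditions on $\Pi_d$ and lies on at least $M$ real $\delta$-nodal hypersurfaces of degree $d$.
\end{lemma}

\begin{proof}
Since $I_d(Z)$ has codimension $N-\delta$, it is cut out by $N-\delta$ points of $Z$.
For any nearby configuration $Z'$, the space $I_d(Z')$ has dimension $\delta+1$ and is close to $I_d(Z)$, so it has at least $M$ nodal sets.
It suffices to show that, for $Z'$ outside a proper algebraic subset, no hypersurface through $Z'$ has more than $\delta$ singular points.
Each nodal set is then the whole singular locus of its hypersurface, and in particular these hypersurfaces are distinct.

Take distinct points $q^{(0)},\dots,q^{(\delta)}\in\CP^n$ and linear forms $\ell_1,\dots,\ell_\delta$ with $\ell_i(q^{(i)})=0\ne\ell_i(q^{(0)})$.
The forms $\ell_1^2\cdots\ell_\delta^2H$ with $\deg H=d-2\delta\ge1$ are singular at $q^{(1)},\dots,q^{(\delta)}$ and have arbitrary $1$-jet at $q^{(0)}$.
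By symmetry, being singular at all $\delta+1$ points amounts to $(\delta+1)(n+1)$ independent linear conditions.
Letting the points vary, we see that hypersurfaces with more than $\delta$ singular points form a constructible set of dimension at most $N-\delta-1$.
The configurations lying on such a hypersurface therefore form a set of dimension at most
$(N-\delta-1)+(n-1)(N-\delta)<n(N-\delta)$.
\end{proof}

\subsection{Real base points}

The following notion will ensure that our linear systems are defined by real point conditions.

\begin{Def}\label{def:split}
A pair $F_0,F_1\in\Pi_D$ is \emph{split of degree $D$} if:
\begin{enumerate}
\item For $i=1,2$, some linear combination of $F_0,F_1$ has the form $x_i^D+r_i$, where $r_i$ has degree less than $D$ in the variables $x_1,x_2$ jointly.
\item For some real value of $(x_3,\dots,x_n)$, the system $F_0=F_1=0$ has $D^2$ real solutions $(x_1,x_2)$ that are non-degenerate, that is, have invertible Jacobian.
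\end{enumerate}
\end{Def}

The next lemma is an easy case of Max Noether's $AF+BG$ theorem.

\begin{lemma}\label{lem:noether}
Let $F_0,F_1$ be split of degree $D$, and let $B\subseteq\R^n$ be the set of their common real zeros. Then $I_{D+e}(B)=\Pi_eF_0+\Pi_eF_1$ for all $e\ge0$.
\end{lemma}

\begin{proof}
One inclusion is clear, so let $F\in I_{D+e}(B)$.
Replacing a factor $x_i^D$ of a monomial by $-r_i$ lowers its degree in $x_1,x_2$ and does not raise its total degree.
Repeating this, we get $F=QF_0+PF_1+r$, where $Q,P\in\Pi_e$ and $r$ has degree less than $D$ in each of $x_1$ and $x_2$. Note that $r$ vanishes on $B$.

Fix $w=(x_3,\dots,x_n)$ close to the value in (2). The system then still has a set $S$ of $D^2$ real solutions.
Every function on $S$ is the restriction of a polynomial and hence, by the same reduction, of a linear combination of the $D^2$ monomials $x_1^ax_2^b$ with $0\le a,b<D$.
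These monomials are therefore linearly independent on $S$, and so $r(x_1,x_2,w)$ is the zero polynomial.
This holds for all $w$ in a non-empty open set, so $r=0$.
\end{proof}

\section{Choice of the initial pencil}\label{sec:initial}

In this section we construct a pencil of degree $k\ge2$ that is spanned by a split pair and has $(n+1)(k-1)^n$ real singular points.

\begin{Construction}\label{con:pencil}
Let $T$ be a monic polynomial of degree $k$ with $k$ distinct real roots, such that no sum of $n$ critical values of $T$ vanishes (repetitions are allowed).
One can take $(u-1)\cdots(u-k)$ plus a small generic constant.
The set $\Xi$ of critical points of $T$ consists of $k-1$ real numbers, and neither $T$ nor $T''$ vanishes at any of them.

Put $U(u):=\prod_{l=0}^{k-2}(u-l)$, and let $g$ be the polynomial of degree $k-1$ with
\begin{equation}\label{eq:g}
kg(u)-ug'(u)=U(u).
\end{equation}
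It is obtained by dividing the coefficient of $u^l$ in $U$ by $k-l$. In particular $g(0)=0$.

For $\xi\in\Xi^n$ and $1\le j\le n$, the expression
\[
C_j(\xi):=\sum_{i\ne j}(t_j-t_i)\,T(\xi_i)
\]
is a non-zero linear form in $t_1,\dots,t_n$.
Fix distinct real numbers $t_1,\dots,t_n$ such that all $C_j(\xi)$ are non-zero. Scale them down so that every polynomial $U+kC_j(\xi)$ has $k-1$ simple real roots.
These roots are non-zero, because $U(0)=0$.
Finally, set
\[
G_0(y):=\sum_{i=1}^n\big(g(\eps y_i)-t_iT(y_i)\big),
\qquad
G_1(y):=\sum_{i=1}^nT(y_i).
\]
\end{Construction}

\begin{prop}\label{prop:pencil}
For small $\eps>0$, the pair $G_0,G_1$ is split of degree $k$, and there is a set $Y\subseteq\R^n$ of $(n+1)(k-1)^n$ points with the following property.
For every $y\in Y$ we have $G_1(y)\ne0$, and $G_0+t(y)G_1$ has a node at $y$ for some $t(y)\in\R$.
\end{prop}

\begin{proof}
\emph{The pair is split.}
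Since $\deg g<k$, suitable multiples of $G_0+t_2G_1$ and $G_0+t_1G_1$ satisfy Definition \ref{def:split}(1).
Set $y_3,\dots,y_n$ equal to a root of $T$. At $\eps=0$ the system $G_0=G_1=0$ is then an invertible linear transform of the system $T(y_1)=T(y_2)=0$.
It has $k^2$ non-degenerate real solutions, and they persist for small $\eps$.

\emph{The bounded cluster.}
At $\eps=0$ we have
\[
G_0+tG_1=\sum_{i=1}^n(t-t_i)\,T(y_i).
\]
Every $\xi\in\Xi^n$ is a critical point of this function. By the choice of $T$ we have $G_1(\xi)\ne0$, so the function vanishes at $\xi$ for exactly one $t$.
This $t$ differs from every $t_j$, because for $t=t_j$ the value at $\xi$ is $C_j(\xi)\ne0$.
The Hessian is diagonal with entries $(t-t_i)T''(\xi_i)\ne0$, so $\xi$ is a node.
Lemma \ref{lem:ift}, with $\delta=1$, $c=t$ and $\tau=\eps$, gives $(k-1)^n$ points with the required property. They remain bounded as $\eps\to0$.

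\emph{The cluster along the $j$-th axis.}
Substitute $y_j=u/\eps$ and $t=t_j+\eps^ks$. Then $G_0+tG_1$ becomes
\[
f=s\,\eps^kT(u/\eps)+g(u)+\sum_{i\ne j}\big((t_j-t_i+\eps^ks)\,T(y_i)+g(\eps y_i)\big).
\]
This is a polynomial in all the variables, including $\eps$, and
\[
f|_{\eps=0}=su^k+g(u)+\sum_{i\ne j}(t_j-t_i)\,T(y_i).
\]
Choose $\xi_i\in\Xi$ for $i\ne j$, and a root $u_0$ of $U+kC_j(\xi)$. There are $(k-1)^n$ such choices.
As $u_0\ne0$, we can pick $s$ so that $h(u):=su^k+g(u)+C_j(\xi)$ vanishes at $u_0$.
By \eqref{eq:g},
\[
kh-uh'=U+kC_j(\xi),\qquad\text{and hence}\qquad (k-1)h'-uh''=U'.
\]
The first identity gives $h'(u_0)=0$. The second then gives $h''(u_0)\ne0$, because the root $u_0$ is simple.
Since the variables in $f|_{\eps=0}$ are separated, it has a node at $u=u_0$, $y_i=\xi_i$. At this point $\partial f/\partial s=u_0^k\ne0$.

Apply Lemma \ref{lem:ift} with $c=s$ and $\tau=\eps$. Since $\partial f/\partial s=\eps^kG_1$ for $\eps\ne0$, we obtain $(k-1)^n$ points with the required property.
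As $\eps\to0$, their $j$-th coordinate tends to infinity and the others remain bounded.
Hence the $n+1$ clusters are disjoint for small $\eps$, and we let $Y$ be their union.
\end{proof}

\section{Construction of multi-nodal hypersurfaces}\label{sec:construction}

In this section we turn the pencil into a $\delta$-dimensional linear system defined by real points.
Fix $k$, $\eps$, $G_0$, $G_1$ and $Y$ as in Proposition \ref{prop:pencil}, and let
\begin{equation}\label{eq:parameters}
d=km+e,\qquad e\ge\delta-1,\qquad m>2\delta e,
\end{equation}
where $m$ and $e$ are integers. Denote by $\Lambda$ the grid $\{1,\dots,m\}^n$.
We will use the Schwartz--Zippel bound \cite{Schwartz}: a non-zero real polynomial of degree at most $D$ in $r$ variables vanishes at no more than $Dm^{r-1}$ points of $\{1,\dots,m\}^r$.

\subsection{The pull-back}

Put $A(u):=(u-1)\cdots(u-m)$. For small $\eta>0$ define
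\[
F_i(x):=G_i\left(\frac{A(x_1)}{\eta},\dots,\frac{A(x_n)}{\eta}\right)\in\Pi_{km},\qquad i=0,1.
\]
For $p\in\Lambda$, let $\psi_p$ be the local inverse of $x\mapsto(A(x_1),\dots,A(x_n))$ with $\psi_p(0)=p$. It acts coordinatewise.
Once $\eta$ is small, the map $y\mapsto\psi_p(\eta y)$ sends any given ball centered at the origin diffeomorphically onto a small neighborhood of $p$, and
\begin{equation}\label{eq:copy}
F_i(\psi_p(\eta y))=G_i(y).
\end{equation}

The pair $F_0,F_1$ is split of degree $km$.
Condition (1) of Definition \ref{def:split} is inherited by substitution.
For (2), apply the $m^2$ maps $y\mapsto\psi_p(\eta y)$ with $p=(p_1,p_2,1,\dots,1)$ to the $k^2$ solutions for $G_0,G_1$. This gives $(km)^2$ non-degenerate real solutions with the same $x_3,\dots,x_n$.

\subsection{The point conditions}

\begin{Construction}\label{con:points}
The map $(G_0,G_1):\R^n\to\R^2$ is a submersion at a non-degenerate common zero. So we can fix $a,b\in\R^n$ with
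\[
G_0(a)\ne0=G_1(a),\qquad G_0(b)=0\ne G_1(b).
\]
Since $e<m$, no non-zero element of $\Pi_e$ vanishes on all of $\Lambda$. Also $\dim\Pi_e\ge e+1\ge\delta$.
Hence there are subsets $\Lambda_a,\Lambda_b\subseteq\Lambda$, of sizes $\dim\Pi_e-1$ and $\dim\Pi_e-\delta$ respectively, each imposing independent conditions on $\Pi_e$. Put
\[
Z_a:=\{\psi_p(\eta a)\mid p\in\Lambda_a\},\qquad
Z_b:=\{\psi_p(\eta b)\mid p\in\Lambda_b\},\qquad
Z:=B\cup Z_a\cup Z_b,
\]
where $B$ is the set of common real zeros of $F_0$ and $F_1$.
\end{Construction}

The points of $Z_a$ and $Z_b$ depend smoothly on $\eta$ in a neighborhood of $0$, and at $\eta=0$ these sets are $\Lambda_a$ and $\Lambda_b$.
Since independence of linear conditions is an open property, there are bases
\[
Q_\eta\ \text{ of }\ I_e(Z_a),\qquad P_{1,\eta},\dots,P_{\delta,\eta}\ \text{ of }\ I_e(Z_b),
\]
depending smoothly on $\eta$ in a neighborhood of $0$.

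Let $\eta>0$ be small. By Lemma \ref{lem:noether}, $I_d(B)$ consists of the polynomials $QF_0+PF_1$ with $Q,P\in\Pi_e$.
By \eqref{eq:copy}, such a polynomial vanishes on $Z_a$ if and only if $Q$ does, and on $Z_b$ if and only if $P$ does. Therefore
\begin{equation}\label{eq:system}
I_d(Z)=\Sp\left(Q_\eta F_0,\ P_{1,\eta}F_1,\dots,P_{\delta,\eta}F_1\right).
\end{equation}

\subsection{The nodes}

\begin{prop}\label{prop:count}
For small $\eta>0$, the number of nodal sets of $I_d(Z)$ is at least
\begin{equation}\label{eq:count}
\frac{1}{\delta!}\big((n+1)(k-1)^nm^n\big)^\delta\left(1-\frac{2\delta e}{m}\right).
\end{equation}
\end{prop}

\begin{proof}
Call a tuple $(p^{(1)},\dots,p^{(\delta)})\in\Lambda^\delta$ \emph{good} if
\[
Q_0(p^{(1)})\cdots Q_0(p^{(\delta)})\cdot\det\big(P_{l,0}(p^{(i)})\big)_{i,l}\ne0.
\]
The left-hand side is a polynomial of degree at most $2\delta e$ in $n\delta$ variables. It is non-zero, because $Q_0\ne0$ and the $P_{l,0}$ are linearly independent.
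By the Schwartz--Zippel bound, there are at least $m^{n\delta}(1-2\delta e/m)$ good tuples.

Choose a good tuple and arbitrary points $y^{(1)},\dots,y^{(\delta)}\in Y$. For $c\in\R^\delta$ consider
\[
H_c:=Q_\eta F_0+\sum_{l=1}^\delta c_lP_{l,\eta}F_1 .
\]
By \eqref{eq:copy}, in the coordinates $x=\psi_{p^{(i)}}(\eta y)$ near $p^{(i)}$ it equals
\[
f_i(y,c,\eta):=Q_\eta\big(\psi_{p^{(i)}}(\eta y)\big)\,G_0(y)+\sum_{l=1}^\delta c_l\,P_{l,\eta}\big(\psi_{p^{(i)}}(\eta y)\big)\,G_1(y).
\]
This function is smooth also at $\eta=0$, where it is a member of the initial pencil:
\[
f_i(y,c,0)=Q_0(p^{(i)})\,G_0(y)+\Big(\sum_{l=1}^\delta c_lP_{l,0}(p^{(i)})\Big)G_1(y).
\]
Since the tuple is good, there is $c^*\in\R^\delta$ with
\[
\sum_{l=1}^\delta c^*_lP_{l,0}(p^{(i)})=t(y^{(i)})\,Q_0(p^{(i)}),\qquad i=1,\dots,\delta.
\]
Then $f_i(\cdot,c^*,0)$ is a non-zero multiple of $G_0+t(y^{(i)})G_1$, so it has a node at $y^{(i)}$.
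The matrix $(\partial f_i/\partial c_l)=\big(P_{l,0}(p^{(i)})\,G_1(y^{(i)})\big)$ is invertible.

By Lemma \ref{lem:ift}, for small $\eta>0$ the polynomial $H_{c(\eta)}$ has nodes at points
\[
x^{(i)}=\psi_{p^{(i)}}\big(\eta\,y^{(i)}(\eta)\big),\qquad\text{where } y^{(i)}(\eta)\to y^{(i)}\text{ as }\eta\to0,
\]
and the matrix $\big((P_{l,\eta}F_1)(x^{(i)})\big)$ is invertible.
By \eqref{eq:system}, these points form a nodal set of $I_d(Z)$.

There are finitely many choices, so a single small $\eta$ serves all of them.
Different choices give different ordered tuples $(x^{(1)},\dots,x^{(\delta)})$. Indeed, $p^{(i)}$ is the point of $\Lambda$ nearest to $x^{(i)}$, and $y^{(i)}$ is the point of $Y$ nearest to $\eta^{-1}\psi_{p^{(i)}}^{-1}(x^{(i)})$.
We thus have at least $|Y|^\delta m^{n\delta}(1-2\delta e/m)$ ordered tuples, and each nodal set arises from at most $\delta!$ of them.
\end{proof}

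\section{Count of real singular hypersurfaces}\label{sec:count}

It remains to choose the parameters in \eqref{eq:parameters}.

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Take $\delta=1$, $k=d$, $m=1$ and $e=0$. Then \eqref{eq:count} equals $(n+1)(d-1)^n$, and Lemma \ref{lem:generic} applies because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Take $k=\lceil d^{1/3}\rceil$ and write $d=km+e$ with $\delta-1\le e<\delta-1+k$.
Then $m\sim d^{2/3}$ and $e/m=O(d^{-1/3})$, so \eqref{eq:parameters} holds for large $d$. Moreover,
\[
(k-1)m=d-e-m=d\left(1-O(d^{-1/3})\right).
\]
Hence \eqref{eq:count} equals $\frac{1}{\delta!}((n+1)d^n)^\delta(1-O(d^{-1/3}))$, and Lemma \ref{lem:generic} completes the proof.
\end{proof}

We finish by deriving the bounds \eqref{eq:sin}. The sequences $\alpha_n$ and $\gamma_n$ of \cite{Sin} are the solutions of
\[
\lambda_n=\frac1n\Big(\lambda_{n-1}+\sum_{r=0}^{n-2}(1+\beta_{n-1-r})\lambda_r\Big),\qquad n\ge2,
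\]
with $(\lambda_0,\lambda_1)=(1,2)$ and $(\lambda_0,\lambda_1)=(1,1)$ respectively.\footnote{In the statement of \cite[Theorem 1.2]{Sin} the summand is printed as $1+\beta_{n-1-r}\gamma_r$. The estimate below holds for that reading as well.} Here
\[
\beta_1=1,\qquad \beta_r=\frac1r\Big(\beta_{r-1}+\sum_{s=1}^{r-2}\beta_s\beta_{r-1-s}\Big),\quad r\ge2.
\]

\begin{cor}[{\cite[Theorems 1.1 and 1.2]{Sin}}]\label{cor:sin}
Fix $n\ge2$ and $\delta\ge1$, and let $d$ be large.
\begin{enumerate}
\item Some generic real pencil of degree $d$ hypersurfaces in $\PP^n$ has at least $\alpha_nd^n$ real members with a real node.
\item Some generic configuration of $N-\delta$ real points in $\PP^n$ lies on at least $\frac{1}{\delta!}(\gamma_nd^n)^\delta$ real hypersurfaces of degree $d$ with $\delta$ real nodes.
\end{enumerate}
\end{cor}

\begin{proof}
By induction, $0<\beta_r\le1$ for all $r$. If $n\ge2$ and $0<\lambda_r\le r+1$ for all $r<n$, then
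\[
0<\lambda_n\le\frac1n\Big(n+2\sum_{r=0}^{n-2}(r+1)\Big)=n.
\]
So $\alpha_n,\gamma_n\le n$ for all $n\ge2$. For large $d$, the numbers in Theorems \ref{thm:uni} and \ref{thm:multi} therefore exceed $\alpha_nd^n$ and $\frac{1}{\delta!}(\gamma_nd^n)^\delta$ respectively.
The pencil in (1) may be taken to be the pencil through a generic configuration of real points. It may also be taken generic among all real pencils, since its singular members come from nodal sets, and these persist.
\end{proof}

\end{document}
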